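\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fl}{\mathbb{F}_\ell}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\SH}{\mathbf{SH}}
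\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\git}{/\!/}
\newcommand{\tM}{\widetilde{M}}

\title[Vector bundles on contractible varieties with a torus action]{Vector bundles on topologically contractible affine varieties with a three-dimensional torus quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Roy proved that algebraic vector bundles on a topologically contractible smooth affine complex threefold are trivial when the $0$-cycles of a compactification are supported on a curve. We extend their theorem to every dimension. Let $X$ be an acyclic smooth affine complex variety with an action of a torus $T$, possibly trivial, such that $\dim X\git T\le 3$. We prove that all algebraic vector bundles on $X$, of all ranks, are trivial if and only if $\CH_0(\bar X)\cong\ZZ$ for a smooth projective compactification $\bar X$. The proof has two main ingredients. One is an injectivity theorem for the equivariant cycle class map on higher Chow groups. The other is a criterion for the triviality of vector bundles which involves only motivic cohomology over $\CC$.
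\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A topological vector bundle on a contractible manifold is trivial. The algebraic analogue for affine space is the theorem of Quillen and Suslin. There are many other smooth affine varieties whose complex points form a contractible manifold, and the generalized Serre question concerns these.

\begin{question}[{\cite[Question 6]{AO}}]\label{serre}
For which topologically contractible smooth affine complex varieties are all algebraic vector bundles trivial? Is this always the case?
\end{question}

We work over $\CC$. A variety is \emph{acyclic} if it has the integral singular homology of a point. For an irreducible variety $X$ we write $\bar X$ for a smooth projective birational model. The group $\CH_0(\bar X)$ depends only on the stable birational class of $X$.

Contractible surfaces are rational \cite{GS}, and this settles Question \ref{serre} in dimension $2$. On a smooth affine threefold, vector bundles are classified by their Chern classes \cite{KM,AF}, so the question becomes one about Chow groups. Several families of Koras--Russell threefolds were treated in \cite{Mur,HKrO,Syed}. Liu and Roy then obtained the following general result.

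\begin{theorem}[Liu--Roy \cite{LR}]\label{liuroy}
Let $X$ be a topologically contractible smooth affine threefold. If $\CH_0(\bar X)$ is supported on a curve, then $\CH^2(X)=0$ and all algebraic vector bundles on $X$ are trivial.
\end{theorem}

Their proof depends on the dimension in two ways. It uses theorems on cycles of codimension $2$, and it uses the classification of bundles by Chern classes. In arbitrary dimension, Asok, Bachmann and Hopkins compare algebraic and topological bundles on \emph{even cellular} affine varieties \cite[Theorem 4]{ABH26}. This applies to an acyclic variety once its Voevodsky motive is known to be trivial.

Many exotic contractible varieties carry a torus action, as the Koras--Russell threefolds do \cite{KR}. Our main theorem shows that in Theorem \ref{liuroy} only the \emph{quotient} by such an action needs to have dimension at most $3$. It also shows that the hypothesis on $0$-cycles is necessary.

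\begin{theorem}\label{main}
Let $X$ be an acyclic smooth affine variety of any dimension. Suppose that a torus $T$ acts on $X$ with $\dim X\git T\le3$. The following are equivalent.
\begin{enumerate}
\item $\CH_0(\bar X)$ is supported on a curve.
\item $\CH_0(\bar X)\cong\ZZ$.
\item $\CH^i(X)=0$ for every $i>0$.
\item Every algebraic vector bundle on $X$ is stably trivial.
\item Every algebraic vector bundle on $X$ is trivial.
\end{enumerate}
When they hold, $X$ has the motivic cohomology of a point with all finite coefficients.
\end{theorem}

Theorem \ref{liuroy} is the implication from (1) to (3) and (5) for $T=1$.

\begin{corollary}[Corollary \ref{uniruled}]
Let $X$ be as in Theorem \ref{main}. If $\bar X$ is rationally connected, or more generally if $X\git T$ is uniruled or a point, then every algebraic vector bundle on $X$ is trivial.
\end{corollary}

The uniruled case uses the recent proof of Bloch's conjecture for surfaces \cite{OAI}. Nothing else in this article depends on that preprint.

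Two results of independent interest replace the three-dimensional arguments. The first controls torsion in the equivariant Chow groups of every codimension. It does not require acyclicity.

\begin{theorem}[Theorem \ref{injective}]
Let a torus $T$ act effectively on a smooth connected quasi-affine variety $X$ with $\dim X\le\dim T+3$. For every prime $\ell$, every $q$ and every $k\ge1$, the cycle class map
\[
\CH^q_T(X,k;\Fl)\longrightarrow H_T^{2q-k}(X,\Fl)
\]
is injective.
\end{theorem}

The constant $3$ in this statement is optimal (Remark \ref{sharp}). The second result passes from cycles to bundles of small rank. It involves no group action, and it does not require the motive of $X$ to be trivial or cellular.

\begin{theorem}[Theorem \ref{criterion}]
Let $X$ be a smooth connected affine variety. Assume that $\CH^i(X)=0$ for $i>0$, and that $X$ has the motivic cohomology of a point with $\Fl$-coefficients for every prime $\ell$. Then every algebraic vector bundle on $X$ is trivial.
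\end{theorem}

As an application, we treat analogues of the Koras--Russell threefolds of the first and third kinds in each dimension $m+3\ge4$.

\begin{corollary}[Theorem \ref{hypersurfaces}]
Let $d\ge2$ and let $a_1,a_2,a_3\ge 2$ be pairwise coprime. Let $b_1,\dots,b_m\ge1$ have greatest common divisor prime to $(d-1)a_1a_2a_3$. Then every algebraic vector bundle on
\[
\{x+x^dy_1^{b_1}\cdots y_m^{b_m}+z_1^{a_1}+z_2^{a_2}+z_3^{a_3}=0\}\subset\Af^{m+4}
\]
is trivial.
\end{corollary}

We do not prove that condition (2) of Theorem \ref{main} always holds. It is predicted by the generalized Bloch conjecture, and the theorem shows that for these varieties Question \ref{serre} is equivalent to that prediction. We also do not decide whether the bound $3$ in Theorem \ref{main} can be raised to $4$.

\subsection{Outline}
Section \ref{properties} reduces to stable torus actions and proves that the condition on $0$-cycles is necessary. Section \ref{chow} computes the equivariant Chow groups. With finite coefficients we use Duflot's filtration \cite{Duf}, and with rational coefficients we use the instability stratification \cite{Kir,Hos}. Section \ref{bundles} proves the triviality criterion and the main theorem. There we follow the strategy of \cite{ABH26} of approximating $BSL_r$ by infinite loop spaces. Section \ref{examples} contains the examples.

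\section{Properties of acyclic varieties with a torus action}\label{properties}

We call an irreducible variety $X$ \emph{$\CH_0$-trivial} if $\CH_0(\bar X)\cong\ZZ$.

Let a torus $T$ with character group $T^\vee$ act on an acyclic smooth affine variety $X$. For every subtorus $T'\subset T$ the fixed locus $X^{T'}$ is smooth, and it is acyclic by Smith theory \cite[Chapters III and IV]{Bre}. In particular it is nonempty and connected. The quotient $X\git T$ is acyclic as well \cite{KPR}.

We call the action \emph{stable} if every character of $T$ is the weight of a nonzero regular function. In that case choose a basis $e_i$ of $T^\vee$ and nonzero functions $g_i,h_i$ of weights $e_i,-e_i$. The function $f=\prod g_ih_i$ is invariant, and the $g_i$ give an equivariant isomorphism
\begin{equation}\label{chart}
X_f\cong T\times (X\git T)_f .
\end{equation}
So a stable action is effective, and $\dim X=\dim T+\dim X\git T$.

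\begin{lemma}\label{reduction}
There is a smooth acyclic closed invariant subvariety $X'\subset X$ with the following properties. The inclusion is an $\Af^1$-homotopy equivalence, $X$ is stably birational to $X'$, we have $X'\git T=X\git T$, and the image of $T$ in $\operatorname{Aut}(X')$ acts stably. In particular, $X$ is stably birational to $X\git T$.
\end{lemma}

\begin{proof}
We may assume that the action is effective. The monoid $\Lambda$ of weights of $\mathcal O(X)$ then generates $T^\vee$. If the cone spanned by $\Lambda$ is all of $T^\vee\otimes\mathbb R$, then $\Lambda$ is a group and the action is stable.

Otherwise some nonzero cocharacter $\lambda$ is nonnegative on $\Lambda$. Its action extends to a homotopy $\Af^1\times X\to X$ from a retraction $X\to X^\lambda$ to the identity. This retraction is a Zariski locally trivial affine space bundle \cite{BB}, and $X^\lambda\git T=X\git T$. Since $\dim X^\lambda<\dim X$, we conclude by induction. The last assertion follows from \eqref{chart}.
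\end{proof}

\begin{lemma}\label{fixedloci}
Assume that the action is stable and $\dim X\git T\le3$. Then $X^{T'}$ is $\CH_0$-trivial for every subtorus $T'\ne1$.
\end{lemma}

\begin{proof}
By \eqref{chart}, the closed subvariety $S=X^{T'}\git T$ of $X\git T$ lies in $\{f=0\}$. So $\dim S\le2$. The variety $S$ is normal, affine and acyclic. By Luna's slice theorem it is \'etale locally toric. Hence it is a point, the affine line, or an acyclic surface with quotient singularities. Such surfaces are rational by the theorem of Gurjar, Pradeep and Shastri \cite{GPS}. Now apply Lemma \ref{reduction} to $X^{T'}$.
\end{proof}

The next statement is a standard application of the method of Bloch and Srinivas \cite{BS}; compare \cite{Tot}.

\begin{proposition}\label{necessary}
Let $X$ be a smooth connected quasi-projective variety with $\CH^i(X)_\QQ=0$ for all $i>0$. Then $X$ is $\CH_0$-trivial.
\end{proposition}

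\begin{proof}
Choose a countable algebraically closed field of definition $k\subset\CC$ for $X$. Every finitely generated extension of $k$ embeds in $\CC$ over $k$, and extension of the base field is injective on rational Chow groups. Hence $\CH^i(X_K)_\QQ=0$ for all $i>0$ and all fields $K\supset\CC$. By localization and induction on $\dim W$, the pullback $\CH_*(W)_\QQ\to\CH_*(W\times X)_\QQ$ is surjective for every variety $W$.

Take $\bar X\supset X$. The diagonal in $\bar X\times X$ is then rationally equivalent to $z\times X$ for some $z\in\CH_0(\bar X)_\QQ$. Restricting to $\bar X\times\{x\}$ gives $[x]=z$ for every $x\in X$. By the moving lemma, $\CH_0(\bar X)_\QQ=\QQ$. The Albanese variety of $\bar X$ is therefore zero, and Roitman's theorem \cite{Roi} shows that $\CH_0(\bar X)$ has no torsion.
\end{proof}

\section{Chow groups of varieties with a torus action}\label{chow}

Equivariant Chow groups and equivariant cohomology are defined by the Borel construction \cite{EG}. Thus they are the groups of $Z\times^TE$, where $E=(\Af^N\setminus 0)^{\dim T}$ and $N$ is large compared with the degrees considered. All $T$-varieties in this section are quasi-affine.

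\subsection{Finite coefficients}
Fix a prime $\ell$ and a primitive $\ell$-th root of unity. For a smooth $T$-variety $Z$, put
\[
A^q_T(Z,k)=\CH^q_T(Z,k;\Fl)=H_T^{2q-k,q}(Z,\Fl).
\]
These groups vanish if $k<0$ or $q<0$. The map from motivic to \'etale cohomology gives
\[
\cl\colon A^q_T(Z,k)\longrightarrow H_T^{2q-k}(Z,\Fl).
\]
For a smooth closed invariant subvariety $W\subset Z$ of codimension $c$ there is a Gysin sequence
\begin{equation}\label{gysin}
\cdots\to A_T^{q-c}(W,k)\to A_T^q(Z,k)\to A_T^q(Z\setminus W,k)\to A_T^{q-c}(W,k-1)\to\cdots,
\end{equation}
which $\cl$ maps to the Gysin sequence in cohomology.

\begin{lemma}\label{free}
Suppose that $\dim Z\le\dim T+3$ and that all stabilizers are finite of order prime to $\ell$. Then $\cl$ is injective for $k\ge1$ and bijective for $k\ge2$.
\end{lemma}

\begin{proof}
First let $T=1$. By the Beilinson--Lichtenbaum conjecture, proved by Rost and Voevodsky \cite{V11}, the map $H^{p,q}(Z,\Fl)\to H^p(Z,\Fl)$ is bijective for $p\le q$ and injective for $p=q+1$. If $q\ge\dim Z$, it is bijective for all $p$, because the Zariski sheaves $\mathcal H^j(\Fl)$ vanish for $j>\dim Z$. This covers $q\ge3$. For $q\le2$ we have $2q-k\le q+2-k$, which covers the remaining cases.

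Next let $Z=S\times T/\Gamma$, where $T$ acts trivially on $S$. Then $\dim S\le3$, and the Borel construction is $S\times E/\Gamma$. Since $\ell$ does not divide $|\Gamma|$, a transfer argument identifies both equivariant theories with the ordinary theories of $S$.

In general, the generic slice theorem for tori \cite[Proposition 4.10]{Tho} and Noetherian induction give a finite filtration of $Z$ by invariant open subsets whose successive differences are smooth and of the form $S\times T/\Gamma$. By the five lemma applied to \eqref{gysin}, the conclusion for $W$ and $Z\setminus W$ implies the conclusion for $Z$.
\end{proof}

Surjectivity for $k\ge2$ is no longer available when stabilizers contain elements of order $\ell$. Injectivity of Gysin maps will take its place. Part (1) of the next lemma is the argument of Duflot \cite{Duf}.

\begin{lemma}\label{stratum}
Suppose that all points of $Z$ have the same stabilizer $V$ in the $\ell$-torsion subgroup $T[\ell]$. Let $s$ be the rank of $V$.
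\begin{enumerate}
\item If $N$ is an equivariant vector bundle on $Z$ with $N^V=0$, then its Euler class is not a zero divisor in $H_T^*(Z,\Fl)$.
\item If $\dim Z\le\dim T+3-s$, then $\cl$ is injective for $k\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $Z$ is connected. Since $SL_r(\ZZ)\to SL_r(\Fl)$ is surjective, we can write $T=T''\times\Gm^s$ with $V=\mu_\ell^s$. Let $t_1,\dots,t_s$ be the first Chern classes of the coordinate characters of $\Gm^s$.

(1) The Borel construction for $T''\times V$ is a $\Gm^s$-torsor over the one for $T$. Its Chern classes are the $\ell t_i$, which vanish modulo $\ell$. Hence the restriction
\[
H_T^*(Z,\Fl)\longrightarrow H^*_{T''\times V}(Z,\Fl)=H^*_{T''}(Z,\Fl)\otimes H^*(BV,\Fl)
\]
is injective. The component of the Euler class in $H^0_{T''}(Z,\Fl)\otimes H^*(BV,\Fl)$ is a product of nonzero linear forms in the $t_i$. It is not a zero divisor, because $H^*(BV,\Fl)$ is free over $\Fl[t_1,\dots,t_s]$. Filtering by the degree in the first factor proves (1).

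(2) We use induction on $s$, and for fixed $s$ induction on $q$. If $s=0$, the stabilizers in $T$ have no element of order $\ell$. They are then finite of order prime to $\ell$, and Lemma \ref{free} applies.

Let $s>0$ and put $T_1=T''\times\Gm^{s-1}$. The action of $T_1$ on $Z$ satisfies the hypotheses with $s-1$ in place of $s$. Let $T$ act on $\Af^1$ through the last character. The sequence \eqref{gysin} for $Z\times0\subset Z\times\Af^1$ contains
\begin{equation}\label{restrict}
A_T^{q-1}(Z,k)\xrightarrow{\ t_s\ }A_T^q(Z,k)\longrightarrow A^q_{T_1}(Z,k)\longrightarrow A_T^{q-1}(Z,k-1).
\end{equation}
Let $x\in A^q_T(Z,k)$ with $k\ge1$ and $\cl(x)=0$. By induction on $s$, the class $x$ restricts to zero in $A^q_{T_1}(Z,k)$. So $x=t_sy$ for some $y$. By (1) we have $\cl(y)=0$, and $y=0$ by induction on $q$.
\end{proof}

\begin{theorem}\label{injective}
Let $T$ act effectively on a smooth connected quasi-affine variety $X$ with $\dim X\le\dim T+3$. Then $\cl\colon A^q_T(X,k)\to H_T^{2q-k}(X,\Fl)$ is injective for all $q$ and all $k\ge1$.
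\end{theorem}

\begin{proof}
Let $U_s\subset X$ be the open set of points whose stabilizer in $T[\ell]$ has rank at most $s$, with $U_{-1}=\emptyset$. Then $W_s=U_s\setminus U_{s-1}$ is the disjoint union of the smooth closed subvarieties $X^V\cap U_s$ of $U_s$, where $V$ runs over the subgroups of $T[\ell]$ of rank $s$.

Since $X$ is connected and the action is effective, $V$ acts faithfully on every normal space of $X^V$. Hence every component of $W_s$ has codimension at least $s$. Lemma \ref{stratum}(2) therefore applies to each of them.

The Gysin map $i_*$ from $H_T^*(W_s,\Fl)$ to $H_T^*(U_s,\Fl)$ is injective. Indeed, $i^*i_*$ is multiplication by the Euler class of the normal bundle, and Lemma \ref{stratum}(1) applies.

We now prove the assertion for $U_s$ by induction on $s$. Let $x\in A^q_T(U_s,k)$ with $\cl(x)=0$. It vanishes on $U_{s-1}$, so $x=i_*y$ for a class $y$ on $W_s$ with the same index $k$. Then $i_*\cl(y)=0$, so $\cl(y)=0$, and finally $y=0$.
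\end{proof}

\begin{remark}\label{sharp}
The bound $3$ cannot be raised, even for $T=1$. Torsion of this kind on affine fourfolds is known \cite{AFH19}, and here is a simple instance. Let
\[
U=\{y_i^2-tx_i^2=1\ (i=1,2,3),\ t\ne0\}\subset\Af^7 .
\]
The generic fibre of $t$ is open in a product of three projective conics over $\CC(t)$. The residue field of every boundary point contains $\sqrt t$. So the degree on this fibre gives a homomorphism $\CH^3(U)\to\ZZ/2$.

The curve $C=\{x_i=0,\ y_i=1\ (i=1,2,3)\}$ maps to $1$. On the other hand, $2C$ is the divisor of $y_1-1$ on the surface $\{x_2=x_3=0,\ y_2=y_3=1\}$. Thus $\CH^3(U)$ has $2$-torsion, and $\CH^3(U,1;\mathbb F_2)\ne0$. But $H^5(U,\mathbb F_2)=0$, because $U$ is an affine fourfold.
\end{remark}

\subsection{Rational coefficients}
The following lemma extends the Hodge-theoretic step of \cite{LR} to singular varieties. The use of the Abel--Jacobi map and of the boundary surfaces is the same as there.

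\begin{lemma}\label{threefold}
Let $B$ be a normal, quasi-projective, $\CH_0$-trivial variety of dimension $d\le3$. If $d=3$, assume that $H_3^{\BM}(B,\QQ)=0$. Then $\CH_j(B)_\QQ\to H_{2j}^{\BM}(B,\QQ)$ is injective for every $j$.
\end{lemma}

\begin{proof}
All coefficients are rational. Let $B^\circ$ be the smooth locus and $\Sigma=B\setminus B^\circ$, so that $\dim\Sigma\le d-2$. Choose a projective resolution $\pi\colon B'\to B$ which is an isomorphism over $B^\circ$. Choose a smooth projective compactification $\bar B\supset B'$, and arrange that $\bar B\setminus B^\circ$ is a union of smooth divisors $D_i$.

The case $j=d$ is clear. For $j=0$, the group $\CH_0(B)_\QQ$ is a quotient of $\CH_0(\bar B)_\QQ=\QQ$. It vanishes unless $B$ is complete, in which case the degree detects it. For $j=d-1$, we have $\CH_{d-1}(B)=\Pic(\bar B)/\langle D_i\rangle$. Moreover $\Pic^0(\bar B)=0$, and the $D_i$ span the kernel of $H^2(\bar B)\to H^2(B^\circ)$. This leaves $d=3$ and $j=1$. Let $z\in\CH_1(B)_\QQ$ be homologically trivial.

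\smallskip\noindent\textbf{Claim 1.} \emph{We have $z=\pi_*(\bar z|_{B'})$ for a homologically trivial $1$-cycle $\bar z$ on $\bar B$.}

For any variety $W$, the mixed Hodge structure $H_2^{\BM}(W)$ has weights at least $-2$. Its part of weight $-2$ is a quotient of $H_2$ of a smooth compactification of a resolution \cite{Del}. By strictness and the semisimplicity of polarizable Hodge structures, taking Hodge classes of type $(-1,-1)$ is exact on such groups. If $\dim W\le2$, these classes are algebraic by the Lefschetz $(1,1)$-theorem.

Lift $z$ to a cycle $z'$ on $B'$ and consider the exact sequence
\[
H_2^{\BM}(\pi^{-1}\Sigma)\longrightarrow H_2^{\BM}(B')\oplus H_2^{\BM}(\Sigma)\longrightarrow H_2^{\BM}(B).
\]
We obtain a $1$-cycle $y$ on $\pi^{-1}\Sigma$ whose class maps to $([z'],0)$. Since $\dim\Sigma\le1$, the cycle $\pi_*y$ is zero. So $z'-y$ is a homologically trivial lift of $z$. Extend it to $\bar B$. The class of the extension comes from $H_2(\bar B\setminus B')$. By the same argument, it can be cancelled by a cycle supported on $\bar B\setminus B'$. This proves Claim 1.

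\smallskip\noindent\textbf{Claim 2.} \emph{The cycle $\bar z$ comes from $\bigoplus_i\Pic^0(D_i)_\QQ$.}

Since $H_3^{\BM}(B)=0$, the group $H_3^{\BM}(B^\circ)$ injects into $H_2^{\BM}(\Sigma)$. Hence $H^3(B^\circ)$ is pure of weight $4$, and the restriction $H^3(\bar B)\to H^3(B^\circ)$ is zero. By \cite[Corollaire 8.2.8]{Del}, the Gysin map $\bigoplus H^1(D_i)\to H^3(\bar B)$ is surjective. So $\bigoplus\Pic^0(D_i)$ surjects onto the intermediate Jacobian of $\bar B$. As $\CH_0(\bar B)\cong\ZZ$, the Abel--Jacobi map is injective on $\CH^2(\bar B)_{\hom}\otimes\QQ$; see \cite{BS} and \cite[Theorem 6.24]{Voi}. This proves Claim 2.

\smallskip
Each $D_i\cap B'$ is empty or maps properly to $\Sigma$. An algebraically trivial $1$-cycle on $\Sigma$ is zero. The two claims therefore give $z=0$.
\end{proof}

\begin{proposition}\label{rational}
Let $X$ be an acyclic smooth affine variety with a stable action of $T$. Assume that $\dim X\git T\le3$ and that $X$ is $\CH_0$-trivial. Then $\CH_T^*(X)_\QQ\to H_T^{2*}(X,\QQ)$ is injective.
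\end{proposition}

\begin{proof}
We use the instability stratification \cite{Kir,Hos}, which is explicit for a torus. Embed $X$ equivariantly as a closed subvariety of a representation with set of weights $\Phi\subset T^\vee$. For $x\in X$, let $\sigma(x)$ be the convex cone spanned by the weights of the nonzero coordinates of $x$. Fix a rational inner product on $T^\vee\otimes\QQ$. Choose $\chi\in T^\vee\otimes\QQ$ whose orthogonal projections to the subspaces spanned by subsets of $\Phi$ are distinct for distinct subspaces.

Let $S_\beta$ be the set of $x\in X$ for which $\beta$ is the point of $\sigma(x)$ nearest to $\chi$. Finitely many $S_\beta$ are nonempty. Fix one of them and view $\lambda=\beta-\chi$ as a rational cocharacter. Then $\langle\lambda,\beta\rangle=0$. A point $x$ lies in $S_\beta$ exactly when $\lambda\ge0$ on $\sigma(x)$ and $\beta\in\sigma(x)$. Equivalently, $\lim_{t\to0}\lambda(t)x$ exists and lies in
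\[
Z_\beta=\{x\in X^\lambda:\beta\in\sigma(x)\},
\]
which is open in $X^\lambda$. By \cite{BB}, $S_\beta$ is a smooth locally closed subvariety and an affine space bundle over $Z_\beta$. Its normal bundle has negative $\lambda$-weights along $Z_\beta$.

If $y$ lies in the closure of $S_\beta$, then $\lambda\ge0$ on $\sigma(y)$. So either $y\in S_\beta$, or $\sigma(y)$ is farther from $\chi$ than $\beta$ is. Ordering the strata by $|\beta-\chi|$ thus gives a filtration of $X$ by invariant open sets.

Let $L$ be the span of $\Phi\cap\lambda^\perp$, and let $T_\beta$ be the subtorus orthogonal to $L$. Then $X^\lambda=X^{T_\beta}$. For $x\in Z_\beta$, the projections of $\chi$ to $L$ and to the span of $\sigma(x)$ both equal $\beta$. So $\sigma(x)$ spans $L$, and $T/T_\beta$ acts on $Z_\beta$ with finite stabilizers. Moreover, $Z_\beta$ is the semistable locus in $X^{T_\beta}$ for the character $\beta$. It therefore has a quasi-projective geometric quotient $B_\beta$ with quotient singularities. By \cite[Theorem 3]{EG} and homotopy invariance,
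\[
\CH^*_T(S_\beta)_\QQ=\CH^*(B_\beta)_\QQ\otimes\CH^*(BT_\beta),\qquad
H_T^*(S_\beta,\QQ)=H^*(B_\beta,\QQ)\otimes H^*(BT_\beta,\QQ),
\]
compatibly with cycle classes.

The normal bundle of $S_\beta$ has no $T_\beta$-invariants along $Z_\beta$. As in Lemma \ref{stratum}(1), its Euler class is not a zero divisor. So the Gysin sequences of the filtration in rational equivariant cohomology are short exact. Since $X$ is acyclic, $H_T^*(X,\QQ)=H^*(BT,\QQ)$ is concentrated in even degrees. The same therefore holds for each $H^*(B_\beta,\QQ)$. As $B_\beta$ is a rational homology manifold, $H_3^{\BM}(B_\beta,\QQ)=0$.

The torus $T_\beta$ acts faithfully on the normal spaces of $X^{T_\beta}$, so $\dim B_\beta\le\dim X-\dim T\le3$. By the generic slice theorem, $B_\beta$ is stably birational to $X^{T_\beta}$. It is thus $\CH_0$-trivial, by hypothesis if $T_\beta=1$ and by Lemma \ref{fixedloci} otherwise. Lemma \ref{threefold} now shows that the cycle class map is injective on $\CH_T^*(S_\beta)_\QQ$. Since the Gysin maps in cohomology are injective, the diagram chase which ends the proof of Theorem \ref{injective} gives injectivity for $X$.
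\end{proof}

\subsection{Acyclic varieties}
We now combine the two computations.

\begin{theorem}\label{vanishing}
Let $X$ be an acyclic, $\CH_0$-trivial, smooth affine variety with a torus action such that $\dim X\git T\le3$. Then $\CH^i(X)=0$ for $i>0$, and $H^{p,q}(X,\Fl)=H^{p,q}(\CC,\Fl)$ for all $p,q$ and all primes $\ell$.
\end{theorem}

\begin{proof}
By Lemma \ref{reduction} we may assume that the action is stable. Choose a fixed point $x_0$. The \emph{reduced} part of an equivariant group of $X$ is the kernel of restriction to $x_0$. It is a direct summand. Since $X$ is acyclic, its reduced equivariant singular cohomology vanishes.

By Theorem \ref{injective}, the reduced part of $A_T^q(X,k)$ vanishes for $k\ge1$. For $k=1$ this group surjects onto the $\ell$-torsion in the reduced part of $\CH_T^q(X)$. So the reduced part of $\CH^q_T(X)$ is torsion-free. It is a torsion group by Proposition \ref{rational}, and hence it is zero.

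The map $\CH_T^*(X)\to\CH^*(X)$ is surjective, which gives the first assertion. Also $A^q_T(X,0)=\CH_T^q(X)/\ell$, so the reduced part of $A_T^q(X,k)$ vanishes for all $q$ and $k$. The sequence \eqref{restrict} is valid for any splitting $T=T_1\times\Gm$. It shows that this vanishing passes from $T$ to $T_1$. After $\dim T$ steps we reach the trivial group.
\end{proof}

\section{Algebraic vector bundles over acyclic varieties}\label{bundles}

The aim of this section is to prove the following criterion and to deduce Theorem \ref{main}.

\begin{theorem}\label{criterion}
Let $X$ be a smooth connected affine variety. Assume that $\CH^i(X)=0$ for $i>0$, and that $H^{p,q}(X,\Fl)=H^{p,q}(\CC,\Fl)$ for all $p,q$ and all primes $\ell$. Then every algebraic vector bundle on $X$ is trivial.
\end{theorem}

We will lift the classifying map of a bundle through a tower of increasingly connected spaces. Towers of this kind are discussed in \cite{ABH26,BEM}. The point here is that every stage has a Tate motive modulo $\ell$. This makes all obstructions visible in the motivic cohomology of $X$ itself.

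\subsection{Results from motivic homotopy theory}
A \emph{space} is a pointed motivic space over $\CC$. Connectivity of spaces refers to their homotopy sheaves. Connectivity in $\SH(\CC)$ refers to the homotopy $t$-structure, in which $S^{p,q}$ is $(p-q)$-connective. We write $Q=\Omega^\infty\Sigma^\infty$ for $\mathbb P^1$-stabilization.

Following \cite{ABH23}, let $O(S^{p,q})$ be the class of spaces generated under colimits and cofibre extensions by the spaces $S^{p,q}\wedge U_+$ with $U$ smooth. Its members are $(p-q-1)$-connected, and it shrinks when $q$ or $p-q$ increases. The class $O(S^{1,0})$ consists of all connected spaces. We use the following known results.

\begin{enumerate}
\item[(F1)] If $F\to Y\to B$ is a fibre sequence with $F,B\in O(S^{p,q})$ and $B$ connected, then $Y\in O(S^{p,q})$. We have $BSL_r\in O(S^{4,2})$. If a spectrum $E$ is $q$-effective and $m$-connective, with $q\ge0$ and $m\ge2$, then $\Omega^\infty E\in O(S^{m+q,q})$. See \cite[Section 3]{ABH23} and \cite[Section 1.2]{ABH26}.
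\item[(F2)] If $Y\in O(S^{p,q})$ with $p-q\ge2$ and $q\ge2$, then the fibre of $Y\to QY$ lies in $O(S^{a,2q})$, where $a=\min(2p-1,p+2q-1)$. This is the motivic Freudenthal theorem \cite[Theorem 1 and Section 6]{ABH23}.
\item[(F3)] For $p\ge2q\ge0$, the motive of $K(\ZZ(q),p)$ with $\Fl$-coefficients is a direct sum of motives $\Fl(j)[b]$. See \cite[Corollary 3.28]{V10} and \cite[Theorem 3.2]{HKeO}.
\item[(F4)] The fibre $I$ of the unit $\mathbf 1\to H\ZZ$ is $0$-connective and $1$-effective \cite{V04}. If $E$ is effective and $0$-connective, then $\lim_k I^{\wedge k}\wedge E/\ell=0$. Indeed, the $H\ZZ$-nilpotent completion of a connective spectrum is its $\eta$-completion \cite{Man}. Over $\CC$ the spectrum $E/\ell$ is already $\eta$-complete; see \cite[Section 5]{BH} and \cite[Section 6]{BEM}.
\item[(F5)] The Chern class map $BSL_r\to\prod_{i=2}^rK(\ZZ(i),2i)$ is an isomorphism on homotopy sheaves tensored with $\QQ$. See \cite[Section 5]{AFH22} and \cite[Section 1.3]{ABH26}.
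\end{enumerate}

\subsection{Tate spaces}
Fix a prime $\ell$. Write $M(Y)$ and $\tM(Y)$ for the motive and the reduced motive of a space $Y$ in $\DM(\CC,\Fl)$. Let $\cT$ be the localizing subcategory generated by the $\Fl(j)$, $j\in\ZZ$. A space is \emph{Tate} if $M(Y)\in\cT$ for every $\ell$. Finite products and filtered colimits of Tate spaces are Tate.

The inclusion of $\cT$ has a right adjoint $C$. It preserves sums, because the generators are compact. Let $LN$ be the cone of $CN\to N$. Then $L$ preserves colimits, and $LN=0$ exactly when $N\in\cT$. For $P\in\cT$ we have $L(P\otimes N)=L(P\otimes LN)$.

For an integer $t$, let $\cD_t$ be the class of motives $N$ such that
\[
H^p(K,N(j))=0\qquad\text{whenever } p>\operatorname{trdeg}(K/\CC)-t,
\]
for all $j\in\ZZ$ and all finitely generated fields $K/\CC$. This class is closed under colimits, extensions and Tate twists, and $\cD_t[1]=\cD_{t+1}$. We have $\bigcap_t\cD_t=0$, since a motive with no cohomology over any field is zero. Also $\Fl\in\cD_0$, by the Beilinson--Lichtenbaum conjecture and the bound on the cohomological dimension of $K$.

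\begin{lemma}\label{estimates}
Let $N\in\cD_t$.
\begin{enumerate}
\item If $Y\in O(S^{p,q})$, then $\tM(Y)\otimes N\in\cD_{t+p}$.
\item The motive $CN$ is built by sums and cones from the motives $\Fl(j)[b]$ with $b\ge t$. In particular $LN\in\cD_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It is enough to show that $M(U)\otimes N\in\cD_t$ for $U$ smooth. By the Gysin triangles of a normal crossings compactification, $M(U)$ is an iterated extension of motives $M(W)(c)[c]$ with $W$ smooth projective and $c\ge0$. So we may assume that $U$ is projective, of dimension $d$. By duality,
\[
H^p(K,M(U)\otimes N(j))=H^{p+2d}(U_K,N(j+d)).
\]
A point $x\in U_K$ of dimension $e$ contributes $H^{p+2e}(K(x),N(j+e))$ to the coniveau spectral sequence. This group vanishes if $p>\operatorname{trdeg}(K/\CC)-t$.

(2) We have $H^{*,*}(\CC,\Fl)=\Fl[\tau]$, with $\tau$ of bidegree $(0,1)$. The graded $\Fl[\tau]$-module $H_b=\bigoplus_j\operatorname{Hom}(\Fl(j)[b],N)$ vanishes for $b<t$. For $b\ge t$, choose a free resolution of $H_b$ of length one. Realize it by a map between sums of motives $\Fl(j)[b]$, and let $P_b$ be the cone. The resulting map $\bigoplus_bP_b\to N$ is an isomorphism on all groups $\operatorname{Hom}(\Fl(j)[b],-)$. Hence $CN=\bigoplus_bP_b$.
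\end{proof}

\begin{lemma}\label{fibre}
Let $F\to Y\to B$ be a fibre sequence with $B$ simply connected and Tate.
\begin{enumerate}
\item The space $\Omega B$ is Tate.
\item The space $F$ is Tate if and only if $Y$ is Tate.
\item If $F\in O(S^{p,q})$, then $LM(Y)\in\cD_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $G=\Omega B$ and $N=\tM(G)$. The space $G$ is connected, so $N\otimes\cD_t\subset\cD_{t+1}$ by Lemma \ref{estimates}(1). As Nisnevich sheaves, $B$ is the classifying space of $G$, and $Y$ is the homotopy quotient of $F$ by $G$. The bar construction gives $M(B)$ and $M(Y)$ exhaustive filtrations with graded pieces
\[
N^{\otimes j}[j]\qquad\text{and}\qquad M(F)\otimes N^{\otimes j}[j],\qquad j\ge0 .
\]

(1) Suppose that $LN\in\cD_t$; this holds for $t=1$. The triangles
\[
L\bigl(CN\otimes L(N^{\otimes(j-1)})\bigr)\longrightarrow L(N^{\otimes j})\longrightarrow L\bigl(LN\otimes N^{\otimes(j-1)}\bigr)
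\]
and Lemma \ref{estimates} give $L(N^{\otimes j})\in\cD_{t+j-1}$, by induction on $j\ge1$. The cone of $N[1]\to\tM(B)$ is filtered by the pieces with $j\ge2$. So $L$ sends it into $\cD_{t+3}$. Since $L\tM(B)=0$, this says that $LN[2]\in\cD_{t+3}$, that is, $LN\in\cD_{t+1}$. Hence $LN$ lies in every $\cD_t$ and is zero.

(2) If $F$ is Tate, then all graded pieces of $M(Y)$ lie in $\cT$, by (1). Conversely, let $Y$ be Tate. Suppose that $LM(F)\in\cD_t$; this holds for $t=0$. The functor $L$ sends the pieces with $j\ge1$ into $\cD_{t+2}$. So $LM(F)[1]\in\cD_{t+2}$, and $LM(F)\in\cD_{t+1}$. Again $LM(F)=0$.

(3) The fibre of $M(Y)\to M(B)$ is filtered with pieces $\tM(F)\otimes N^{\otimes j}[j]$, and these lie in $\cD_p$. Now apply $L$.
\end{proof}

\begin{lemma}\label{spectra}
Let $E\in\SH(\CC)$ be effective and $2$-connective. Assume that $E\otimes\QQ=0$ and that $H\Fl\wedge E\in\cT$ for every $\ell$.
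\begin{enumerate}
\item The space $\Omega^\infty E$ is Tate.
\item If $X$ is as in Theorem \ref{criterion}, with a base point, then $[\Sigma^\infty X,E]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $E_k=I^{\wedge k}\wedge E$ and $M_k=H\ZZ\wedge E_k$, so that $M_k$ is the cone of $E_{k+1}\to E_k$. The spectrum $E_k$ is $k$-effective and $2$-connective. The spectrum $H\ZZ$ is a colimit of desuspensions of the spaces $K(\ZZ(n),2n)$. So (F3) gives $H\Fl\wedge I\in\cT$, and hence $M_k/\ell\in\cT$ for every $\ell$. Since $M_k\otimes\QQ=0$, the motive $M_k$ lies in the localizing subcategory of $\DM(\CC,\ZZ)$ generated by all the $\Fl(j)$.

(1) We proceed in three steps. First, $K(\ZZ(j),j+i)$ is simply connected and Tate for $j\ge0$ and $i\ge2$. For large $i$ this follows from (F3). Lemma \ref{fibre}(1) then gives it by descending induction on $i$.

Next we show that $\Omega^\infty M_k$ is Tate. The effective cover functor preserves sums and fixes $M_k$. It fixes $\ZZ(j)$ for $j\ge0$ and kills it for $j<0$. So $M_k$ lies in the localizing subcategory generated by the $\ZZ(j)$ with $j\ge0$. Moreover,
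\[
\operatorname{Hom}(\ZZ(j)[j+i],M_k)=0\ \ (i<2),\qquad
\operatorname{Hom}(\ZZ(j)[j+i],\ZZ(j')[j'+i'])=0\ \ (i<i').
\]
Attaching cells in order of increasing $i$ therefore writes $M_k$ as the colimit of a sequence
\[
0=M^{(1)}\to M^{(2)}\to M^{(3)}\to\cdots,
\]
where $M^{(i)}/M^{(i-1)}$ is a sum of motives $\ZZ(j)[j+i]$ with $j\ge0$. The functor $\Omega^\infty$ preserves fibre sequences and filtered colimits. By the first step, $\Omega^\infty(M^{(i)}/M^{(i-1)})$ is simply connected and Tate. By Lemma \ref{fibre}(2) and induction, each $\Omega^\infty M^{(i)}$ is Tate. Hence so is $\Omega^\infty M_k$.

Finally, Lemma \ref{fibre}(2) and induction on $k$ show that the simply connected spaces $\Omega^\infty(E/E_k)$ are Tate. Consider the fibre sequence
\[
\Omega^\infty E_k\longrightarrow\Omega^\infty E\longrightarrow\Omega^\infty(E/E_k).
\]
Its fibre lies in $O(S^{k+2,k})$ by (F1). Lemma \ref{fibre}(3) gives $LM(\Omega^\infty E)\in\cD_{k+2}$ for all $k$. So $LM(\Omega^\infty E)=0$.

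(2) The spectrum $\Sigma^\infty X$ is compact. By hypothesis it has no nonzero map to any $\Fl(j)[b]$. So it has none to any shift of $M_k$, and hence none to any shift of $(E/E_k)/\ell$. By (F4), $E/\ell$ is the limit of the spectra $(E/E_k)/\ell$. Therefore $\Sigma^\infty X$ has no nonzero map to any shift of $E/\ell$. It follows that $[\Sigma^\infty X,E]$ is uniquely divisible. It is also a torsion group, by compactness and $E\otimes\QQ=0$. Hence it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Since $\Pic(X)=0$, we may consider a bundle of rank $r\ge2$ with trivial determinant. It is classified by a pointed map $\xi\colon X\to BSL_r$. By affine representability \cite[Theorem 1]{AHW}, it suffices to show that $\xi$ is null-homotopic.

For $m\ge2$, call a space \emph{$m$-good} if it is Tate, has torsion homotopy sheaves, and lies in $O(S^{m+q,q})$ for some $q\ge2$. Let $Y_2$ be the fibre of the Chern class map
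\[
c\colon BSL_r\longrightarrow K=\prod_{i=2}^rK(\ZZ(i),2i).
\]
The Chow groups of $X$ vanish in positive codimension, so $\xi$ lifts to $Y_2$.

\smallskip\noindent\textbf{Claim 1.} \emph{The space $Y_2$ is $2$-good.}

Its homotopy sheaves are torsion by (F5). The space $BSL_r$ is Tate, being a $\Gm$-torsor over the infinite Grassmannian. The space $K$ is simply connected and Tate. So $Y_2$ is Tate by Lemma \ref{fibre}(2).

Let $E'$ be the fibre of the map $\Sigma^\infty BSL_r\to\bigoplus_{i=2}^r\Sigma^{2i,i}H\ZZ$ adjoint to $c$. It is $2$-effective. The class $c_2$ restricts to a generator on the bottom cell $S^{4,2}\to BSL_2\to BSL_r$. So the map is surjective on homotopy modules in degree $2$, and $E'$ is $2$-connective. The factorization of $c$ through $Q(BSL_r)$ gives a fibre sequence
\[
\operatorname{fib}\bigl(BSL_r\to Q(BSL_r)\bigr)\longrightarrow Y_2\longrightarrow\Omega^\infty E' .
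\]
Both outer terms lie in $O(S^{4,2})$, by (F2) and (F1). Hence so does $Y_2$.

\smallskip\noindent\textbf{Claim 2.} \emph{If $Y$ is $m$-good, then the fibre $Y'$ of $Y\to QY$ is $(m+1)$-good, and every pointed map $X\to Y$ lifts to $Y'$.}

The stalks of $Y$ are simply connected with torsion homotopy groups. So $\Sigma^\infty Y\otimes\QQ=0$, and Lemma \ref{spectra} applies to $E=\Sigma^\infty Y$. By part (2) of that lemma, every pointed map $X\to QY$ is null. This gives the lift.

By part (1), the simply connected space $QY$ is Tate. So $Y'$ is Tate by Lemma \ref{fibre}(2). The homotopy sheaves of $Y$ and $QY$ are torsion, and hence so are those of $Y'$. Finally, (F2) gives $Y'\in O(S^{a,2q})$ with
\[
a-2q=\min(2m-1,\,m+q-1)\ge m+1 .
\]
This proves Claim 2.

\smallskip
By the two claims, $\xi$ factors through an $m$-good space with $m>\dim X$. Such a space is $(\dim X)$-connected. The Nisnevich cohomological dimension of $X$ is at most $\dim X$, so every map from $X$ to it is null-homotopic.
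\end{proof}

\subsection{The main theorem and Bloch's conjecture}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (2) implies (1). Conversely, if $\CH_0(\bar X)$ is supported on a curve, then its degree-zero part is isomorphic to the Albanese variety, by Roitman's theorems \cite{Roi,Voi}. That variety is zero because $H^1(\bar X,\QQ)$ injects into $H^1(X,\QQ)=0$. So (1) implies (2).

By Theorem \ref{vanishing}, (2) implies (3) and the last assertion of the theorem. By Theorem \ref{criterion}, it then implies (5). Clearly (5) implies (4). Each of (3) and (4) gives $\CH^i(X)_\QQ=0$ for $i>0$; for (4) use the Chern character $K_0(X)_\QQ\cong\CH^*(X)_\QQ$. By Proposition \ref{necessary}, each of them implies (2).
\end{proof}

\begin{corollary}\label{uniruled}
Let $X$ be an acyclic smooth affine variety with a torus action such that $\dim X\git T\le3$. Every algebraic vector bundle on $X$ is trivial in each of the following cases.
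\begin{enumerate}
\item $\bar X$ is rationally connected, for example $X$ is unirational.
\item $X\git T$ is uniruled or a point.
\end{enumerate}
\end{corollary}

\begin{proof}
Rationally connected varieties are $\CH_0$-trivial, which gives (1).

For (2), let $\bar B$ be a smooth projective model of $X\git T$. It is stably birational to $X$ by Lemma \ref{reduction}. Holomorphic forms on $\bar X$ inject into $H^*(X,\CC)$, so $\bar B$ has none in positive degree. The base $S$ of the maximal rationally connected fibration of $\bar B$ has dimension at most $2$. It has no holomorphic forms of positive degree, and $\CH_0(\bar B)\cong\CH_0(\bar S)$. Bloch's conjecture for surfaces, proved in \cite{OAI}, says that a smooth projective surface with $p_g=q=0$ is $\CH_0$-trivial. Hence $X$ is $\CH_0$-trivial.
\end{proof}

For $T=1$ this reduction to surfaces appears in \cite{LR}; see also \cite[Corollary 3.3]{BV}.

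\section{Application to hypersurfaces of Koras--Russell type}\label{examples}

\begin{corollary}\label{five}
Let $X\subset\Af^n$ be an acyclic smooth hypersurface whose equation has at most five monomials. Then all algebraic vector bundles on $X$ are trivial if and only if $X$ is $\CH_0$-trivial.
\end{corollary}

\begin{proof}
We may assume that $X$ is not a coordinate hyperplane, so that it meets $\Gm^n$. The elements of $\Gm^n$ which scale all the monomials by the same factor contain a torus $T$ of dimension at least $n-4$. This torus preserves $X$ and acts freely on $X\cap\Gm^n$. Hence $\dim X\git T\le3$, and Theorem \ref{main} applies.
\end{proof}

Let $d\ge2$, let $a_1,a_2,a_3\ge2$ be pairwise coprime, and put $a=a_1a_2a_3$. Let $b_1,\dots,b_m\ge1$, and assume that $e=\gcd(b_1,\dots,b_m)$ is prime to $(d-1)a$. Write $y^b=y_1^{b_1}\cdots y_m^{b_m}$ and $g=z_1^{a_1}+z_2^{a_2}+z_3^{a_3}$, and set
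\[
X=\{x+x^dy^b+g(z)=0\}\subset\Af^{m+4}.
\]
With $m=1$ and the variable $z_3$ deleted, this equation defines Koras--Russell threefolds of the first and third kinds.

\begin{theorem}\label{hypersurfaces}
The variety $X$ is smooth, acyclic and rational. Every algebraic vector bundle on it is trivial.
\end{theorem}

\begin{proof}
At a point where the derivative of the equation in $x$ vanishes, $x$ and all $y_j$ are nonzero. The derivative in $y_1$ is then nonzero. So $X$ is smooth.

For acyclicity, first consider the smooth fourfold $X_1=\{x+x^dw+g(z)=0\}$. The open set $\{x\ne0\}$ is $\Gm\times\Af^3$. Its complement $\{g=0\}\times\Af^1$ is irreducible, and $x$ vanishes simply along it. The link of $\{g=0\}$ is a Brieskorn homology sphere, so this complement has the compactly supported cohomology of $\Af^3$. The localization sequence and Poincar\'e duality show that $X_1$ is acyclic.

Let $\mathcal K$ be the cone of the trace map $Rw_!\ZZ\to\ZZ[-6]$ for $w\colon X_1\to\Af^1$. Its stalk at $0$ vanishes because $w^{-1}(0)\cong\Af^3$. Also $R\Gamma_c(\Af^1,\mathcal K)=0$, because $X_1$ is acyclic. The group $\Gm$ acts on $X_1$, with weights $a$, $a/a_i$ and $-(d-1)a$ on $x$, $z_i$ and $w$. So the cohomology sheaves of $\mathcal K$ are local systems on $\Gm$, and their monodromy $\gamma$ has order dividing $(d-1)a$. The vanishing of $R\Gamma_c$ means that $1-\gamma$ is invertible. Since $\gamma$ is a power of $\gamma^e$, the operator $1-\gamma^e$ is invertible too.

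Now $X\to\Af^m$ is the base change of $w$ along $\mu=y^b\colon\Af^m\to\Af^1$. The complex $\mu^*\mathcal K$ vanishes outside $\Gm^m$. In suitable coordinates on $\Gm^m$, the map $\mu$ is the $e$-th power of the first coordinate. Hence $R\Gamma_c(\Af^m,\mu^*\mathcal K)=0$. By base change, $H_c^*(X,\ZZ)\cong H_c^{*-6}(\Af^m,\ZZ)$, and so $X$ is acyclic.

On $\Gm^{m+4}$ the equation of $X$ reads $1+u_0+u_1+u_2+u_3=0$, where $u_0=x^{d-1}y^b$ and $u_i=z_i^{a_i}/x$. A linear relation modulo a prime $p$ among the exponent vectors of these monomials has coefficients $c_0,\dots,c_3$ satisfying
\[
c_0e=0,\qquad c_ia_i=0\ \ (i=1,2,3),\qquad (d-1)c_0=c_1+c_2+c_3\qquad\text{in }\mathbb F_p .
\]
If $p$ divides $e$, then $c_1=c_2=c_3=0$, and so $c_0=0$. Otherwise $c_0=0$ and at most one $c_i$ is nonzero, so again all of them vanish. Thus $u_0,\dots,u_3$ are part of a coordinate system on the torus, and $X$ is rational. Corollary \ref{five} completes the proof.
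\end{proof}

\end{document}
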